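\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{D_t^\beta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\oO}{\overline\Omega}
\newcommand{\eps}{\varepsilon}

\title{\bf Global well-posedness of an inverse problem\\ for a time-fractional Fisher equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space-dependent growth rate in a time-fractional equation of Fisher type is recovered from the final state or from a time average of the state. Nothing is assumed about its sign or size. A solution is shown to exist for all data that satisfy the natural necessary conditions. For final data the solution is unique and globally Lipschitz stable once the observation time exceeds a threshold that depends neither on the unknown nor on the measurement. For small orders of the derivative no threshold is needed. The proofs use an estimate of the time derivative that is uniform over all growth rates. Existence for arbitrary positive final data is also proved for the potential in the linear equation, including the heat equation.
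\end{abstract}

\section*{Introduction}

Reactions in a subdiffusive medium are often modelled by the equation
\[
\D(u-u_0)=Au+z(x)a(u),\qquad 0<\beta<1,
\]
with an elliptic operator $A$. The basic examples are the linear reaction $a(w)=w$ and the Fisher reaction $a(w)=w(1-w)$. The rate $z$ describes the medium. It has to be inferred from the state, observed at a final time $T$ or averaged over time.

For the linear parabolic equation, uniqueness and in part existence were obtained under sign and monotonicity conditions in \cite{Run,Is,PK}. An existence theorem for small $T$ is given in \cite{Ch}, and an example of nonuniqueness in \cite{CK}. For linear subdiffusion there are local results for small $T$ \cite{JZ}, and stability estimates for large $T$ within a prescribed bounded set of absorbing potentials \cite{ZZZ}. Fixed point schemes for semilinear equations are analyzed in \cite{KR1,KR2}.

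Our starting point is the paper of Janno and Kasemets \cite{JK}. They proved uniqueness for semilinear equations, with data given by a Borel measure in time, under cone conditions on the unknowns. For the Fisher reaction with final data their conditions are $z\le0$ and $u\le1/2$. As they point out, this excludes positive growth rates. They did not study existence or stability for the inverse problem.

In this paper we treat the Fisher reaction, and more generally every uniformly concave reaction with two equilibria, with no condition on $z\in L_\infty(\Omega)$. The initial state may be any regular function that lies strictly between the equilibria. We prove the following.
\begin{itemize}
\item For all $T$ and $\beta$, every regular function that lies strictly between the equilibria and satisfies the boundary condition is the final state for some $z$. The same holds for time averages (Theorem \ref{t:ex}).
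\item If $T\ge T_1$ or $\beta\le\beta_1$, the map $z\mapsto u(T,\cdot)$ is a bijection of the whole space $L_\infty(\Omega)$ onto this set of functions. In an explicit coordinate for the data it is globally bi-Lipschitz. The thresholds and constants are independent of $z$ and of the measurement (Theorem \ref{t:un}).
\item For the linear reaction, every positive regular function that satisfies the boundary condition is a final state, at every prescribed time and also for $\beta=1$ (Theorem \ref{t:lin}).
\end{itemize}
To our knowledge the range of the forward map has not been determined before, even for the heat equation.

The main tool is the inequality $|tu_t|\le Ca(u)$, where $C$ does not depend on $z$, $A$ or $T$. It is false for $\beta=1$. For $\beta<1$ the memory of the initial state makes $a(u)$ a strict supersolution of the linearized equation, with a margin in which $z$ does not appear. The use of $a(u)$ as a comparison function for concave reactions with indefinite weight comes from the stationary theory \cite{BH}. Estimating $tu_t$ by rescaling time goes back to \cite{BC}, and solving the equation for $z$ at the observation time to \cite{Run,Is}.

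Section \ref{s:1} states the problems and Section \ref{s:2} collects facts about the direct problem. The uniform estimate is proved in Section \ref{s:3}. Sections \ref{s:4} and \ref{s:5} deal with existence and with uniqueness and stability. The linear reaction is treated in Section \ref{s:6}, and Section \ref{s:7} comments on the assumptions.

\section{Problem formulation}\label{s:1}

Let $\Omega\subset\R^n$ be a bounded connected domain with smooth boundary, and let
\[
A=\sum_{i,j=1}^na_{ij}(x)\partial_i\partial_j+\sum_{j=1}^na_j(x)\partial_j,\qquad a_{ij}=a_{ji},\ a_j\in C(\oO),
\]
be uniformly elliptic. The direct problem is
\begin{gather}
\D(u-u_0)=Au+z(x)a(u)\quad\text{in }(0,T]\times\Omega,\label{eq}\\
u(0,\cdot)=u_0,\qquad \cB u=g\quad\text{on }(0,T]\times\partial\Omega,\label{ibc}
\end{gather}
where $\D$ is the Riemann--Liouville derivative of order $\beta\in(0,1)$. We consider two boundary conditions:
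\[
\text{(I)}\quad \cB u=u,\ \ g=g(x);\qquad\qquad \text{(II)}\quad \cB u=\omega\cdot\nabla u,\ \ g=0.
\]
Here $\omega$ is a $C^1$ vector field that points strictly outwards. The reaction is of one of two types, each with its interval $I$ of states:
\begin{description}
\item[\rm(F)] $a\in C^3[0,1]$, $a(0)=a(1)=0$, $a''<0$ on $[0,1]$, and $I=(0,1)$;
\item[\rm(L)] $a(w)=w$ and $I=(0,\infty)$.
\end{description}
Put $W=\bigcap_{r<\infty}W_r^2(\Omega)$ and
\[
\cD=\{d\in W:\ Ad\in L_\infty(\Omega),\ \cB d=g,\ d(\oO)\subset I\}.
\]
We always assume $u_0\in\cD$. The solution that corresponds to $z$ is denoted by $u[z]$.

Let $\mu$ be a Borel probability measure on $(0,T]$ with $\int t^{-\beta}d\mu<\infty$. Examples are the normalized Lebesgue measure and the Dirac measure $\delta_T$.

\medskip\noindent
{\bf IP.} Given $d$, find $z\in L_\infty(\Omega)$ such that
\[
\int u[z](t,x)\,d\mu(t)=d(x),\qquad x\in\Omega.
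\]

The symbol $\|\cdot\|$ stands for the essential supremum norm. In case (F) we fix $\sigma,\gamma\in(0,1)$ such that
\[
\sigma\le u_0\le1-\sigma,\qquad \beta\le1-\gamma.
\]
In Sections \ref{s:2}--\ref{s:5} the letter $C$ denotes positive constants that depend only on $a$, $\sigma$ and $\gamma$. We call them \emph{structural}. They are independent of $z$, $T$, $A$ and $\Omega$. We also use the increasing bijection
\[
P:(0,1)\to\R,\qquad P(w)=\int_{1/2}^w\frac{d\xi}{a(\xi)},
\]
and write $p=P(u)$. For the Fisher reaction, $p=\log\frac u{1-u}$.

\section{Preliminaries}\label{s:2}

Put
\[
k(t)=\frac{t^{-\beta}}{\Gamma(1-\beta)},\qquad \theta=t\,\partial_t,\qquad [v,w]=\sum_{i,j}a_{ij}\,\partial_iv\,\partial_jw.
\]
Let $\cV$ be the set of functions $v$ such that $v,\theta v\in C([0,T]\times\oO)$ and $v(t,\cdot)\in W$ for $t>0$. Equations and inequalities for such functions are meant for every $t\in(0,T]$, almost everywhere in $\Omega$. For $v\in\cV$ an integration by parts gives
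\begin{equation}\label{march}
\D v=kv+Rv,\qquad Rv(t)=\beta k(t)\int_0^1\frac{v(t)-v(\tau t)}{(1-\tau)^{1+\beta}}\,d\tau .
\end{equation}
In particular, $\D v$ is continuous on $(0,T]\times\oO$. We split the integral at $1-\eps$ and use $|v(t)-v(\tau t)|\le\|\theta v\|\log(1/\tau)$ near $\tau=1$. This yields
\begin{equation}\label{interp}
|\D v|\le Ck(t)\bigl(\eps^{-1}\|v\|+\eps^\gamma\|\theta v\|\bigr),\qquad 0<\eps\le\tfrac12 .
\end{equation}

Let ${\bf v}$ be a vector with components in $\cV$, and let $\Phi$ be a convex $C^2$ function on an open convex set that contains its range. Formula \eqref{march} and the chain rule imply the well-known inequalities
\begin{equation}\label{conv}
\begin{split}
\D\bigl(\Phi({\bf v})-\Phi({\bf v}(0))\bigr)&\le\nabla\Phi({\bf v})\cdot\D({\bf v}-{\bf v}(0)),\\
A\Phi({\bf v})&\ge\nabla\Phi({\bf v})\cdot A{\bf v}.
\end{split}
\end{equation}

The strong maximum principle and Hopf's lemma for strong solutions \cite[Chs.~3 and 9]{GT} will be used in the following form.

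\medskip\noindent
(H) {\it Let $V\in W$ attain its minimum over $\oO$ at $x_0$. Assume $x_0\in\Omega$ in case {\rm I} and $\cB V\ge0$ in case {\rm II}. Then $-AV$ is not bounded below by a positive constant in any neighborhood of $x_0$.}

\medskip
The next lemma is a version of the positivity principle of \cite{JK} for bounded measurable potentials.

\begin{lemma}\label{l:pos}
Let $q$ be bounded, and let $v\in\cV$ satisfy $\D v-Av-qv\ge0$, $v(0,\cdot)\ge0$ and $\cB v\ge0$. Then $v\ge0$.
\end{lemma}

\begin{proof}
Take $N>\sup|q|$ and $\phi(t)=E_\beta(Nt^\beta)$, where $E_\beta$ is the Mittag-Leffler function. Then $\D\phi=N\phi+k$. If $v$ takes a negative value, there is $c>0$ such that $V=v+c\phi$ is nonnegative and vanishes at a point $(t_0,x_0)$. Here $t_0>0$, and $x_0\in\Omega$ in case I. By \eqref{march}, $\D V(t_0,x_0)\le0$. Moreover,
\[
-AV\ge c(N-q)\phi+qV-\D V .
\]
Since $V$ and $\D V$ are continuous, the function $V(t_0,\cdot)$ contradicts (H).
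\end{proof}

Put $Y=C([0,T];C^1(\oO))$. For $u=u[z]$ we denote the linearized operator by
\[
\cL=\D-A-za'(u).
\]

\begin{lemma}\label{l:dir}
Assume {\rm(F)} or {\rm(L)}. For every $z\in L_\infty(\Omega)$ the problem \eqref{eq}, \eqref{ibc} has a unique solution $u\in\cV$ with values in $I$, and $u(t,\cdot)\in\cD$ for all $t$. The maps $z\mapsto u$ and $z\mapsto\theta u$ into $Y$ are continuously differentiable and bounded on bounded sets.

Let $y=\theta u$, and let $v$ be the derivative of $u[z]$ in a direction $\zeta\in L_\infty(\Omega)$. Then $y$, $v$ and $\theta v$ belong to $\cV$ and satisfy homogeneous initial and boundary conditions and the equations
\begin{gather}
\cL y=\beta\D(u-u_0),\qquad \cL v=a(u)\zeta,\label{lin1}\\
\cL\theta v=\beta\D v+a'(u)y\zeta+za''(u)yv.\label{lin2}
\end{gather}
\end{lemma}

\begin{proof}
In case (F), extend $a$ to a $C^3$ function with compact support. Fix $r>2n$. With the homogeneous boundary condition, $A$ generates an analytic semigroup in $L_r(\Omega)$ and has its domain in $W_r^2(\Omega)$ \cite[Sect.~3.1]{Lu}. By interpolation, the norm of $(\lambda-A)^{-1}$ from $L_r$ to $C^1$ is $O(|\lambda|^{-1/4})$ for large $\lambda$ in the resolvent sector. The usual contour integral shows that the inverse Laplace transform $\mathcal E$ of $(\lambda^\beta-A)^{-1}$ satisfies
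\[
\|\theta^j\mathcal E(t)\|_{L_r\to C^1}=O(t^{\beta/4-1}),\qquad j=0,1,\dots,
\]
on bounded intervals. For $\kappa>0$ consider the weakly singular Volterra equation
\[
u_\kappa(t)=u_0+\int_0^t\kappa\,\mathcal E(\kappa(t-s))\bigl[Au_0+za(u_\kappa(s))\bigr]ds .
\]
The nonlinearity is Lipschitz, so there is a unique global solution, and $u_\kappa(t)=u(\kappa t)$ with $u=u_1$. The linearized Volterra equation is uniquely solvable as well. By the implicit function theorem, $(\kappa,z)\mapsto u_\kappa\in Y$ is of class $C^3$. Note that $\kappa\partial_\kappa u_\kappa=\theta u_\kappa$. The singular Gronwall inequality, applied to the equation and to its $\kappa$-derivative, bounds $u$ and $\theta u$ in $Y$ in terms of $\|z\|$.

The function $u$ satisfies \eqref{eq} integrated once in time. Since $\D(u-u_0)$ is continuous for $t>0$ and $A$ is closed, we get $u\in\cV$ and
\[
\D(u_\kappa-u_0)=\kappa^\beta\bigl[Au_\kappa+za(u_\kappa)\bigr].
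\]
For fixed $t>0$ the left-hand side is a $C^2$ function of $(\kappa,z)$ with values in $C(\oO)$. Hence $u_\kappa(t,\cdot)$ is a $C^2$ function with values in each $W_r^2(\Omega)$. Differentiation at $\kappa=1$ gives \eqref{lin1} and \eqref{lin2}.

Uniqueness follows from Lemma \ref{l:pos}. The same lemma with $q=za(u)/u$ gives
\begin{equation}\label{low}
u\ge(\min u_0)\,E_\beta(-Nt^\beta)>0,\qquad N=\|z\|\sup|a'|.
\end{equation}
In case (F) we argue in the same way for $1-u$. Thus $u$ takes values in $I$.
\end{proof}

\begin{lemma}\label{l:ell}
Assume {\rm(F)}. Let $d^1,d^2\in\cD$, and let $P(d^2)-P(d^1)$ attain a positive maximum at $x_0$. Then
\[
\operatorname*{ess\,lim\,sup}_{x\to x_0}\Bigl(\frac{Ad^1}{a(d^1)}-\frac{Ad^2}{a(d^2)}\Bigr)\ge0 .
\]
\end{lemma}

\begin{proof}
Let $M$ be the maximum and $\Phi(w)=P^{-1}(P(w)+M)$. Then $\Phi'=a(\Phi)/a$ and $\Phi''=a(\Phi)(a'(\Phi)-a')/a^2\le0$. The function $V=\Phi(d^1)-d^2$ is nonnegative and vanishes at $x_0$. In case I we have $x_0\in\Omega$, and in case II we have $\cB V=0$. Moreover,
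\[
-AV\ge a(d^2)\frac{Ad^2}{a(d^2)}-a(\Phi(d^1))\frac{Ad^1}{a(d^1)} .
\]
The two fractions are bounded, and the factors in front of them have the same positive limit at $x_0$. If the assertion were false, $V$ would contradict (H).
\end{proof}

\section{Estimates independent of the coefficient}\label{s:3}

In Sections \ref{s:3}--\ref{s:5} we assume (F). Then $a'(0)>0>a'(1)$. We put
\[
\ell(\xi)=\max\{a'(0)\xi,\ a'(1)\xi\}.
\]

\begin{theorem}\label{t:uni}
There is a structural constant $C$ such that for every $z\in L_\infty(\Omega)$ the solution $u=u[z]$ satisfies
\begin{gather}
|\theta p|=\frac{|tu_t|}{a(u)}\le C,\label{u1}\\
k(t)\bigl[\sigma-C(1-u)\bigr]\le\D(u-u_0)\le k(t)\bigl[Cu-\sigma\bigr],\label{u2}\\
\ell\bigl(p(s,x)-p(t,x)\bigr)\le C+\beta\log\frac ts,\qquad 0<s\le t\le T.\label{u3}
\end{gather}
\end{theorem}

The proof is based on the following lemma.

\begin{lemma}\label{l:bar}
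We have
\begin{equation}\label{bar}
\cL a(u)\ge k(t)a(u_0)-a''(u)[u,u].
\end{equation}
Consequently, if $v\in\cV$ satisfies $v(0,\cdot)=0$, $\cB v=0$ and $\cL v\le Nk(t)$ with a number $N\ge0$, then $v\le CNa(u)$.
\end{lemma}

\begin{proof}
Since $\D1=k$, inequality \eqref{conv} for $-a$ gives
\[
\D a(u)\ge k\,a(u_0)+a'(u)\D(u-u_0).
\]
Also $Aa(u)=a'(u)Au+a''(u)[u,u]$. When we insert \eqref{eq}, the terms that contain $z$ cancel and \eqref{bar} remains. For the second assertion, apply Lemma \ref{l:pos} to $CNa(u)-v$ with $1/C=\min_{[\sigma,1-\sigma]}a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uni}]
Let $y=\theta u$. By \eqref{lin1} and \eqref{interp},
\[
|\cL y|\le Ck(t)\bigl(\eps^{-1}+\eps^\gamma\|y\|\bigr).
\]
Lemma \ref{l:bar}, applied to $\pm y$, gives $|y|\le C(\eps^{-1}+\eps^\gamma\|y\|)a(u)$. The norm $\|y\|$ is finite by Lemma \ref{l:dir}, and $a$ is bounded. A small structural $\eps$ therefore yields first $\|y\|\le C$ and then \eqref{u1}.

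Since $a(u)\le a'(0)u$, it follows that $|\theta\log u|\le C$. Hence
\[
u(t)-u(\tau t)\le Cu(t)\log(1/\tau),
\]
and so $Ru\le Cku$. As $\D(u-u_0)=k(u-u_0)+Ru$, we obtain the upper bound in \eqref{u2}. The lower bound follows by the symmetry
\begin{equation}\label{sym}
u\to1-u,\qquad a(w)\to a(1-w),\qquad z\to-z .
\end{equation}

To prove \eqref{u3}, put $f=\D(u-u_0)$. By \eqref{u2} there is a structural $\eta\in(0,1/2)$ such that
\[
|f|\le Ck,\qquad f\le-\tfrac\sigma2k\ \text{ where }u\le\eta,\qquad f\ge\tfrac\sigma2k\ \text{ where }u\ge1-\eta .
\]
The function $a'(0)P-\log a$ is bounded on $(0,1-\eta]$ and the function $a'(1)P-\log a$ is bounded on $[\eta,1)$, because their derivatives are bounded there.

Fix $s\le t$ and suppose that $p(s,\cdot)-p(t,\cdot)$ has a positive maximum $M$ at $x_0$. We have $Au/a(u)=f/a(u)-z$, and $z$ does not depend on time. Lemma \ref{l:ell} thus shows that at $x_0$
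\[
\frac{f(s)}{a(u(s))}\le\frac{f(t)}{a(u(t))},\qquad u(s)>u(t).
\]
There are three possibilities at this point.
\begin{itemize}
\item If $u(t)\le\eta$, then $f(s)<0$, so $u(s)<1-\eta$. Moreover $a(u(s))/a(u(t))\le Ck(s)/k(t)$. Hence $a'(0)M\le C+\beta\log(t/s)$.
\item If $u(s)\ge1-\eta$, then $f(t)>0$, so $u(t)>\eta$. Moreover $a(u(t))/a(u(s))\le Ck(t)/k(s)\le C$. Hence $M\le C$.
\item Otherwise both values lie in $[\eta,1-\eta]$, and again $M\le C$.
\end{itemize}
This proves $a'(0)(p(s)-p(t))\le C+\beta\log(t/s)$. The same bound with $a'(1)$ follows by \eqref{sym}.
\end{proof}

\section{Existence in the general case}\label{s:4}

\begin{theorem}\label{t:ex}
Let $\beta\in(0,1)$ and $T>0$ be arbitrary. Then {\rm IP} has a solution if and only if $d\in\cD$. The set of its solutions is compact in $L_\infty(\Omega)$. If $Ad\in C^\alpha(\oO)$ with $0\le\alpha<1$, then every solution belongs to $C^\alpha(\oO)$.
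\end{theorem}

\begin{proof}
For $u=u[z]$ define
\[
e_z=\int u\,d\mu,\qquad h_z=\int a(u)\,d\mu,\qquad F_z=\int\D(u-u_0)\,d\mu ,
\]
and put $\bar k=\int k\,d\mu<\infty$. By Lemma \ref{l:dir} and \eqref{march}, these three maps from $L_\infty(\Omega)$ to $C^1(\oO)$ are continuous and bounded on bounded sets. The equation shows that $\|u(t,\cdot)\|_{W_r^2}=O(k(t))$. We may therefore integrate it and get $e_z\in\cD$ and
\begin{equation}\label{mean}
zh_z=F_z-Ae_z .
\end{equation}
In particular, the condition $d\in\cD$ is necessary.

Now let $d\in\cD$. We first choose constants that do not depend on $z$. By \eqref{u2}, $\|F_z\|\le C\bar k$, and for every $t_0>0$
\[
F_z\le C\int_{(0,t_0)}k\,d\mu+Ck(t_0)e_z-\sigma\bar k .
\]
There is a symmetric lower bound. Taking first $t_0$ and then $\eta>0$ small, we achieve $2\eta\le d\le1-2\eta$ and
\begin{equation}\label{sign}
F_z<0\ \text{ where }e_z\le\eta,\qquad F_z>0\ \text{ where }e_z\ge1-\eta .
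\end{equation}

Next choose $t_1>0$ with $\mu((0,t_1))\le\eta/2$. If $\eta\le e_z(x)\le1-\eta$, then on $[t_1,T]$ the function $u(\cdot,x)$ takes a value $\ge\eta/2$ and a value $\le1-\eta/2$. By \eqref{u1}, the oscillation of $p(\cdot,x)$ on this interval is at most $C\log(T/t_1)$. So $u(\cdot,x)$ stays there in a compact subset of $(0,1)$ that does not depend on $z$ and $x$. Consequently there is $c_0>0$, independent of $z$, such that
\begin{equation}\label{hlow}
h_z\ge c_0\quad\text{where }\eta\le e_z\le1-\eta .
\end{equation}

Take $\Lambda>0$ with $\Lambda\eta\ge\sup_z\|F_z\|+\|Ad\|$ and define
\[
\mathcal Tz=\frac{F_z-Ad+\Lambda(d-e_z)}{\max\{h_z,c_0\}} .
\]
This map is continuous in $L_\infty(\Omega)$ and has bounded range. It is compact, since $C^1(\oO)$ is compactly embedded in $C(\oO)$. By Schauder's theorem it has a fixed point $z$.

Suppose that $e_z$ attains a minimum smaller than $\eta$ at $x_0$. In case I we have $x_0\in\Omega$, because $e_z=d$ on the boundary. Near $x_0$ we have $d-e_z\ge\eta$, so $z=\mathcal Tz\ge0$ there. By \eqref{mean}, $-Ae_z\ge-F_z$ near $x_0$, and $F_z(x_0)<0$ by \eqref{sign}. This contradicts (H). Hence $e_z\ge\eta$, and similarly $e_z\le1-\eta$.

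By \eqref{hlow} the denominator of $\mathcal Tz$ equals $h_z$. Comparing $z=\mathcal Tz$ with \eqref{mean}, we find $(\Lambda-A)(d-e_z)=0$. Since $\cB(d-e_z)=0$, we conclude that $e_z=d$.

Conversely, by \eqref{mean} and \eqref{hlow} every solution of IP is a fixed point of $\mathcal T$. This proves the compactness. The last assertion follows from $z=(F_z-Ad)/h_z$.
\end{proof}

\section{Uniqueness and stability for final data}\label{s:5}

In this section $\mu=\delta_T$. For $d\in\cD$ define the known function
\[
Z(d)=\frac{k(T)(d-u_0)-Ad}{a(d)}\in L_\infty(\Omega).
\]

\begin{theorem}\label{t:un}
There are $\beta_1>0$, depending only on $a$ and $\sigma$, and $T_1$, depending only on $a,\sigma,\beta,\Omega,A,\cB$, with the following property. If
\[
T\ge T_1\qquad\text{or}\qquad\beta\le\beta_1,
\]
then $z\mapsto u[z](T,\cdot)$ is a bijection of $L_\infty(\Omega)$ onto $\cD$. For all $z^1,z^2\in L_\infty(\Omega)$ and their final states $d^1,d^2$,
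\begin{equation}\label{stab}
C^{-1}\|Z(d^2)-Z(d^1)\|\le\|z^2-z^1\|\le C\|Z(d^2)-Z(d^1)\|
\end{equation}
with a structural constant $C$.

If $\beta\le\beta_1$, or if $T\ge T_1$ in case {\rm I}, the iteration
\begin{equation}\label{iter}
z_{j+1}=z_j+Z(d)-Z\bigl(u[z_j](T,\cdot)\bigr)
\end{equation}
converges to the solution from every initial guess, and each step at least halves the error.
\end{theorem}

We need two lemmas, both valid for all $T$ and $\beta$. The first one estimates the dependence of $p$ on $z$. The difficulty is the term $za''(u)yv$ in \eqref{lin2}, which has neither a sign nor a uniform bound.

\begin{lemma}\label{l:var}
Let $z,\zeta\in L_\infty(\Omega)$, and let $\psi=v/a(u)$ be the derivative of $P(u[z])$ in the direction $\zeta$. Then:
\begin{description}
\item[\rm(i)] $\|\psi\|+\|\theta\psi\|\le C\|\zeta\|/k(T)$;
\item[\rm(ii)] if $\zeta\ge0$, then $\psi\ge0$;
\item[\rm(iii)] if $\zeta=-A\chi$ with $\chi\in W$ and $\cB\chi=0$, then
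\[
\|\psi\|\le2\|\chi\|+Ck(T)^{-1/2}\|[\chi,\chi]\|^{1/2}.
\]
\end{description}
\end{lemma}

\begin{proof}
(i) By linearity we may assume $\|\zeta\|=k(T)$. Then $|\cL v|\le Ck(t)$, and Lemma \ref{l:bar} gives $|v|\le Ca(u)$. Together with Theorem \ref{t:uni}, this shows that the functions $\xi_\pm=y\pm v$ satisfy
\[
|\xi_\pm|\le Ca(u),\qquad |\cL\xi_\pm|\le Ck(t).
\]

Put $h_\pm=a/(c\pm a')$. As $c\to\infty$, $ch_\pm\to a$ in $C^2[0,1]$. We fix a structural $c$ for which $h_\pm$ are positive and concave on $(0,1)$. Then $(w,\xi)\mapsto\xi^2/h_\pm(w)$ is convex on $(0,1)\times\R$. The nonnegative functions $Q_\pm=\xi_\pm^2/h_\pm(u)$ belong to $\cV$ and satisfy homogeneous initial and boundary conditions. By \eqref{conv} and \eqref{eq},
\begin{align*}
\cL Q_\pm&\le\frac{2\xi_\pm}{h_\pm}\bigl(\cL\xi_\pm+za'\xi_\pm\bigr)+\xi_\pm^2\Bigl(\frac1{h_\pm}\Bigr)'za-za'\frac{\xi_\pm^2}{h_\pm}\\
&=\frac{2\xi_\pm}{h_\pm}\cL\xi_\pm+z\xi_\pm^2\Bigl(\frac a{h_\pm}\Bigr)'
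\ \le\ Ck(t)\pm za''\xi_\pm^2 ,
\end{align*}
where $a$, $h_\pm$ and their derivatives are evaluated at $u$. Therefore $Q=(Q_++Q_-)/4$ satisfies
\[
\cL Q\le Ck(t)+za''(u)yv .
\]
When we subtract \eqref{lin2}, the term with $z$ disappears. By \eqref{interp},
\[
\cL(Q-\theta v)\le Ck(t)\bigl(\eps^{-1}+\eps^\gamma\|\theta v\|\bigr).
\]
Since $Q\ge0$, Lemma \ref{l:bar} gives $-\theta v\le C(\eps^{-1}+\eps^\gamma\|\theta v\|)a(u)$. Replacing $\zeta$ by $-\zeta$, we get the same bound for $\theta v$. A small structural $\eps$ yields $|\theta v|\le Ca(u)$. It remains to note that
\[
\theta\psi=\frac{\theta v}{a(u)}-a'(u)\,\psi\,\theta p .
\]

(ii) This follows from \eqref{lin1} and Lemma \ref{l:pos}.

(iii) By \eqref{bar} and the inequality of arithmetic and geometric means,
\[
\cL a(u)\ge C^{-1}k(T)^{1/2}[u,u]^{1/2}.
\]
For $\Lambda\ge0$ put $\Psi=(\Lambda+\|\chi\|+\chi)\,a(u)$. Then
\[
\cL\Psi=(\Lambda+\|\chi\|+\chi)\,\cL a(u)+a(u)\zeta-2a'(u)[u,\chi].
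\]
If $\Lambda=Ck(T)^{-1/2}\|[\chi,\chi]\|^{1/2}$ with a sufficiently large structural $C$, the first term dominates the last one. Then $\cL\Psi\ge\cL v$, and Lemma \ref{l:pos} gives $v\le\Psi$. The same argument applies to $-\chi$.
\end{proof}

By \eqref{march}, the equation at $t=T$ reads
\begin{equation}\label{ZG}
z=Z\bigl(u[z](T,\cdot)\bigr)+G(z),\qquad G(z)=\frac{Ru(T,\cdot)}{a(u(T,\cdot))}.
\end{equation}
For two coefficients $z^1,z^2$ with final states $d^1,d^2$ we write
\[
\zeta=z^2-z^1,\qquad p^j=P(u[z^j]),\qquad \Pi=p^2-p^1,\qquad \Delta Z=Z(d^2)-Z(d^1).
\]
The function $\Pi$ is the mean of the functions $\psi$ along the segment from $z^1$ to $z^2$. Hence the bounds of Lemma \ref{l:var} hold for $\Pi$.

\begin{lemma}\label{l:G}
We have
\begin{gather}
\|G(z)\|\le C\beta k(T),\qquad \|G(z^2)-G(z^1)\|\le C\beta\|\zeta\|,\label{G1}\\
k(T)\|\Pi(T,\cdot)\|\le C\|\Delta Z\|.\label{G2}
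\end{gather}
Moreover, for $0<\eps\le1/2$,
\begin{equation}\label{G3}
G(z^2)-G(z^1)=-k(T)\int_0^{1-\eps}\varkappa(\tau,\cdot)\,\Pi(\tau T,\cdot)\,d\tau+\rho ,
\end{equation}
where $\varkappa\ge0$, $\int_0^{1-\eps}\varkappa\,d\tau\le C/\eps$ and
\[
\|\rho\|\le C\eps^\gamma\|\zeta\|+C\eps^{-1}k(T)\|\Pi(T,\cdot)\| .
\]
\end{lemma}

\begin{proof}
We omit the variable $x$. By \eqref{march},
\[
G(z)=\beta k(T)\int_0^1\frac{H(p(T),p(\tau T))}{(1-\tau)^{1+\beta}}\,d\tau,\qquad
H(p,q)=\frac{P^{-1}(p)-P^{-1}(q)}{a(P^{-1}(p))}.
\]
Here
\[
H_q=-\frac{a(P^{-1}(q))}{a(P^{-1}(p))},\qquad H_p=1-a'(P^{-1}(p))H .
\]
The derivative of $\log a(P^{-1}(\cdot))$ lies between $a'(1)$ and $a'(0)$. Therefore
\[
e^{-C|q-p|}\le-H_q\le e^{\ell(q-p)},\qquad |H|\le C\bigl(e^{\ell(q-p)}-1\bigr).
\]
Since $\ell$ is convex, every convex combination $\tilde p$ of $p^1$ and $p^2$ satisfies \eqref{u1} and \eqref{u3}. We use \eqref{u1} for $\tau\ge1/2$ and \eqref{u3} for $\tau<1/2$. At the point $(\tilde p(T),\tilde p(\tau T))$ this gives
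\[
0<-H_q\le C\tau^{-\beta},\qquad |H|+|H_p+H_q|\le C(1-\tau)\tau^{-\beta}.
\]
The first bound in \eqref{G1} follows. Integrating along the segment from $p^1$ to $p^2$, we also get
\[
G(z^2)-G(z^1)=\beta k(T)\int_0^1\frac{b_0(\tau)[\Pi(T)-\Pi(\tau T)]+b_1(\tau)\Pi(T)}{(1-\tau)^{1+\beta}}\,d\tau
\]
with $0\le b_0\le C\tau^{-\beta}$ and $|b_1|\le C(1-\tau)\tau^{-\beta}$. By Lemma \ref{l:var}(i),
\[
k(T)|\Pi(T)|\le C\|\zeta\|,\qquad k(T)|\Pi(T)-\Pi(\tau T)|\le C\|\zeta\|\log(1/\tau).
\]
This proves the second bound in \eqref{G1}. If we use the last inequality only for $\tau>1-\eps$, we obtain \eqref{G3} with $\varkappa=\beta b_0(1-\tau)^{-1-\beta}$.

Finally, by concavity,
\[
a(w)\frac{\partial}{\partial w}\frac{w-u_0}{a(w)}=\frac{a(w)+a'(w)(u_0-w)}{a(w)}\ge\frac{a(u_0)}{a(w)}\ge C^{-1}.
\]
So $(w-u_0)/a(w)$ increases at least at the rate $C^{-1}$ as a function of $P(w)$. If $\Pi(T,\cdot)$ has a positive maximum $M$, Lemma \ref{l:ell} gives $\|\Delta Z\|\ge C^{-1}k(T)M$. Exchanging the indices, we obtain \eqref{G2}.
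\end{proof}

\begin{proof}[Proof of Theorem \ref{t:un}]
The map is onto by Theorem \ref{t:ex}. By \eqref{ZG},
\begin{equation}\label{diff}
\zeta=\Delta Z+G(z^2)-G(z^1),
\end{equation}
so the left inequality in \eqref{stab} follows from \eqref{G1}. The iteration \eqref{iter} can be written as $z_{j+1}=Z(d)+G(z_j)$. Thus all the assertions hold whenever $G$ has Lipschitz constant at most $1/2$. By \eqref{G1} with $\gamma=1/2$, this is the case for $\beta\le\beta_1=\min\{1/2,1/(2C)\}$.

Now let $\beta$ be arbitrary. We decompose
\[
\zeta=\bar\zeta-A\chi,\qquad \bar\zeta\in\R,\quad \chi\in W,\quad \cB\chi=0,\quad \|\chi\|_{C^1}\le C_*\|\zeta\| ,
\]
where $C_*$ denotes constants that may also depend on $\Omega,A,\cB$. In case I the operator $A$ is invertible and we take $\bar\zeta=0$. In case II it is Fredholm of index zero and its kernel consists of the constants. By (H), the function $1$ is not in its range. So the decomposition exists and $\bar\zeta$ is unique. The functional $\zeta\mapsto\bar\zeta$ is then linear, maps $1$ to $1$, and is positive by (H). In particular $|\bar\zeta|\le\|\zeta\|$.

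Along the segment from $z^1$ to $z^2$ we apply Lemma \ref{l:var}(ii) to the direction $1$ and Lemma \ref{l:var}(iii) to the direction $-A\chi$. We obtain a bounded function $\phi\ge0$ such that
\[
\Pi=\bar\zeta\phi+\Pi_0,\qquad k(T)\|\Pi_0\|\le C_*\bigl(k(T)+k(T)^{1/2}\bigr)\|\zeta\| .
\]
Let $\eps$ be a structural number, to be fixed below. Choose $T_1$ such that
\[
C_*\bigl(k(T)+k(T)^{1/2}\bigr)\le\eps^{1+\gamma}\qquad\text{for }T\ge T_1 .
\]
For such $T$, formula \eqref{G3} gives
\begin{equation}\label{zero}
\|G(z^2)-G(z^1)\|\le C\eps^\gamma\|\zeta\|\qquad\text{if }\bar\zeta=0 .
\end{equation}
With $C\eps^\gamma\le1/2$ this settles case I.

In case II we apply \eqref{zero} to the pair $z^1+\bar\zeta$, $z^2$, and \eqref{G1} to the pair $z^1$, $z^1+\bar\zeta$. Then \eqref{diff} implies
\begin{equation}\label{II1}
\|\zeta\|\le\|\Delta Z\|+C\eps^\gamma\|\zeta\|+C|\bar\zeta| .
\end{equation}
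To estimate $\bar\zeta$, we use the sign of $\varkappa$. By \eqref{diff}, \eqref{G3} and \eqref{G2},
\[
\|\zeta+\bar\zeta b\|\le C\eps^\gamma\|\zeta\|+C\eps^{-1}\|\Delta Z\|,\qquad
b=k(T)\int_0^{1-\eps}\varkappa\,\phi(\tau T,\cdot)\,d\tau\ge0 .
\]
The functional maps $\zeta+\bar\zeta b$ to $\bar\zeta(1+\bar b)$, and $\bar b\ge0$. Hence $|\bar\zeta|\le\|\zeta+\bar\zeta b\|$. Inserting this into \eqref{II1}, we get
\[
\|\zeta\|\le C\eps^\gamma\|\zeta\|+C\eps^{-1}\|\Delta Z\| .
\]
We fix $\eps$ so that $C\eps^\gamma\le1/2$. This proves the right inequality in \eqref{stab}, and with it the injectivity.
\end{proof}

For the remaining values of $T$ and $\beta$, a fixed finite number of scalar data removes any ambiguity.

\begin{corollary}\label{c:fin}
Let $T>0$ and $\beta\in(0,1)$ be arbitrary. Every solution of {\rm IP} satisfies $\|z-Z(d)\|\le C\beta k(T)$. If $\varphi_1,\varphi_2,\dots$ span a dense subspace of $L_1(\Omega)$, then there is an integer $N$ such that for all $z^1,z^2\in L_\infty(\Omega)$
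\[
\|z^2-z^1\|\le2\|Z(d^2)-Z(d^1)\|+2N\sum_{i=1}^N\Bigl|\int_\Omega(z^2-z^1)\varphi_i\,dx\Bigr| .
\]
\end{corollary}

\begin{proof}
The first assertion is contained in \eqref{ZG} and \eqref{G1}. Let $\chi$ solve $\chi-A\chi=\zeta$, $\cB\chi=0$. Parts (i) and (iii) of Lemma \ref{l:var}, applied to the directions $\chi$ and $-A\chi$, bound $\|\Pi\|$ by a multiple of $\|\chi\|_{C^1}$. By \eqref{G3} with small $\eps$,
\[
\|\zeta\|\le\|\Delta Z\|+\tfrac14\|\zeta\|+K\|\chi\|_{C^1},
\]
where $K$ is independent of $z^1$ and $z^2$. It suffices to find $N$ such that for all $\zeta$
\[
K\|\chi\|_{C^1}\le\tfrac14\|\zeta\|+N\sum_{i\le N}\Bigl|\int_\Omega\zeta\varphi_i\,dx\Bigr| .
\]
If this fails for every $N$, the counterexamples $\zeta_N$ of norm one tend to zero weakly-$*$. The corresponding $\chi_N$ tend to zero weakly in $W_r^2(\Omega)$, and hence strongly in $C^1(\oO)$. This contradicts $K\|\chi_N\|_{C^1}>1/4$.
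\end{proof}

\section{Existence for the linear reaction}\label{s:6}

In case (L) the estimate \eqref{u1} is not available, but the data themselves restrict the growth of the solution. We now also allow $\beta=1$, where the left-hand side of \eqref{eq} is $u_t$. Lemma \ref{l:dir} and \eqref{low} remain valid, with the parabolic maximum principle in place of Lemma \ref{l:pos}.

\begin{theorem}\label{t:lin}
Assume {\rm(L)}, $\mu=\delta_T$ and $0<\beta\le1$. If $\beta=1$, assume in addition that $A=\sum\partial_i(a_{ij}\partial_j)$ with $a_{ij}\in C^1(\oO)$, and in case {\rm II} that $\omega$ is the conormal. Then, for every $T>0$, {\rm IP} has a solution if and only if $d\in\cD$. The set of its solutions is compact in $L_\infty(\Omega)$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{l:dir}. Let $d\in\cD$. We first show that every solution of IP satisfies $\|z\|\le K$. Here $K\ge1$ denotes constants that depend only on $T,\beta,\Omega,A$, on positive lower and upper bounds for $u_0$ and $d$, and on an upper bound for $\|Ad\|$.

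Let $L$ be the operator $A+z$ with the homogeneous boundary condition, and put $h=Au_0+zu_0$. The function
\[
U(\tau)=u_0+\int_0^\tau e^{sL}h\,ds
\]
solves the direct problem with $\beta=1$, and $U(\tau)\ge e^{\tau L}u_0\ge0$. We have
\begin{equation}\label{RS}
u(T)=u_0+\mathcal Rh,\qquad (A+z)u(T)=Sh,\qquad S=1+L\mathcal R .
\end{equation}
For $\beta=1$, $S=e^{TL}$ and $\mathcal R=\int_0^Te^{sL}ds$. For $\beta<1$ the subordination principle \cite{Ba} gives
\[
S=\int_0^\infty m(\tau)e^{\tau L}d\tau,\qquad \mathcal R=\int_0^\infty m(\tau)\int_0^\tau e^{sL}ds\,d\tau .
\]
The probability density $m$ is a rescaled Wright function. It is smooth and positive on $[0,\infty)$, and $m$ and $m'$ decay faster than any exponential \cite{GLM}.

\smallskip
\emph{Step 1: the bound for $\beta<1$.} From $d=\int_0^\infty mU\,d\tau$ we get $\int_0^1U\,ds\le Ku_0$. The function $KU(\tau)-\int_\tau^{\tau+1}U\,ds$ solves the parabolic equation with nonnegative initial and boundary data, so it is nonnegative. Put $J_j=\int_{j/2}^{(j+1)/2}U\,ds$. Integration over $j/2<\tau<(j+1)/2$ gives $J_{j+1}\le2KJ_j$. Thus the $J_j$ grow at most geometrically, at a rate that is independent of $z$. It follows that
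\[
Ad+zd=\int_0^\infty mU'\,d\tau=-m(0)u_0-\int_0^\infty m'U\,d\tau
\]
is bounded independently of $z$. Hence $\|z\|\le K$.

\smallskip
\emph{Step 2: the bound for $\beta=1$.} The function $u(t)-e^{tL}u_0$ has zero initial data and time-independent nonnegative boundary data. So it is nonnegative and nondecreasing in $t$. Consequently $e^{TL}u_0\le d$, and $u(t)\le e^{tL}u_0+d$ for $t\le T$. The operator $L$ is self-adjoint in $L_2(\Omega)$. Testing the first inequality with its positive eigenfunction, we see that its spectrum lies below $K$. The second inequality then gives $\|u(t)\|_{L_2}\le K$ on $[0,T]$.

For $t>0$ the function $w=u_t/u$ satisfies $\cB w=0$ and
\[
u^2w_t=\sum_{i,j}\partial_i(u^2a_{ij}\partial_jw).
\]
Put $r=n+2$, $w^-=\max\{-w,0\}$ and $J(t)=\int_\Omega u^2(w^-)^r\,dx$. We integrate by parts, drop the nonpositive gradient term and use H\"older's inequality:
\[
J'\le-2\int_\Omega u^2(w^-)^{r+1}dx\le-K^{-1}J^{1+1/r}.
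\]
Hence $J(T)\le K$, whatever the initial value is. Since $z=w(T)-Ad/d$, we obtain $\|z^-\|_{L_r}\le K$.

Next, $(\partial_t-A)\log u\ge-z^-$ and $r>n/2$. Therefore
\[
\log u(t)\ge\min\log u_0-\int_0^te^{sA}z^-\,ds\ge-K .
\]
Thus $u(T-t)\ge K^{-1}u_0$ for $0\le t\le T$. By comparison over a time interval of length $t$, it follows that $d\ge K^{-1}u(t)$. We have shown that $K^{-1}\le u\le K$.

The average $\varphi=T^{-1}\int_0^Tu\,dt$ obeys the same bounds. It satisfies $\cB\varphi=g$ and $(A+z)\varphi=f$ with $f=(d-u_0)/T$. Hence
\[
\varphi^{-1}L(\varphi\xi)=\varphi^{-2}\sum_{i,j}\partial_i(\varphi^2a_{ij}\partial_j\xi)+\frac f\varphi\,\xi .
\]
The coefficients on the right are bounded and elliptic uniformly in $z$. Nash's estimate requires no more than this \cite[Sect.~2.4]{Da}, and it gives $\|e^{TL/2}\|_{L_2\to L_\infty}\le K$. Finally, $h=L(u_0-\varphi)+f$, so that
\[
Ad+zd=e^{TL/2}\bigl[Le^{TL/2}(u_0-\varphi)+e^{TL/2}f\bigr].
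\]
By the spectral theorem the bracket is bounded by $K$ in $L_2(\Omega)$. Hence $\|z\|\le K$.

\smallskip
\emph{Step 3: existence.} For $0\le s\le1$ put $d_s=u_0+s(d-u_0)\in\cD$, and define
\[
\mathcal T_sz=\frac{\D(u-u_0)(T)-Ad_s+d_s-u(T)}{u(T)},\qquad u=u[z].
\]
By Lemma \ref{l:dir} and \eqref{low}, this is a compact homotopy of differentiable maps in $L_\infty(\Omega)$. Moreover,
\[
z-\mathcal T_sz=\frac{(1-A)(u(T)-d_s)}{u(T)} .
\]
So the fixed points of $\mathcal T_s$ are exactly the solutions of IP with data $d_s$. By Steps 1 and 2 they are bounded uniformly in $s$. We use the homotopy invariance of the Leray--Schauder degree and the fact that a nondegenerate fixed point has index $\pm1$ \cite[Ch.~2]{De}. It then suffices to show that $\mathcal T_0$ has exactly one fixed point and that this point is nondegenerate.

Let $u[z](T)=u_0$. Then $Su_0\le u_0$. We claim that $\mathcal R$ is injective on $L_\infty(\Omega)$. If $\mathcal R\xi=0$, then $S\xi=\xi$ by \eqref{RS}. So $\xi$ is continuous, and in case I it vanishes on $\partial\Omega$. Suppose that $c=\max\xi/u_0>0$. The function $\xi_1=cu_0-\xi\ge0$ satisfies $S\xi_1\le\xi_1$ and has a zero, which lies in $\Omega$ in case I. Unless $\xi_1=0$, the strong parabolic maximum principle makes $S\xi_1$ positive at this zero. Thus $\xi=cu_0>0$, which contradicts $\mathcal R\xi=0$. The same argument applies to $-\xi$, and the claim follows.

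Since $\mathcal Rh=0$ by \eqref{RS}, we get $h=0$. Hence the only fixed point of $\mathcal T_0$ is $z=-Au_0/u_0$, for which $u\equiv u_0$. The derivative of $z-\mathcal T_0z$ at this point is
\[
\zeta\mapsto u_0^{-1}(1-A)\mathcal R(u_0\zeta),
\]
and it is injective. This proves the existence. The solution set is compact because it is the fixed point set of a compact map and is bounded.
\end{proof}

\section{Additional remarks}\label{s:7}

The Fisher reaction with an arbitrary constant carrying capacity reduces to (F) by scaling. Theorems \ref{t:ex} and \ref{t:un} allow growth rates that are positive or change sign, states on both sides of half the capacity, and solutions that are not monotone in time. In the examples of \cite{JK} the initial state is the equilibrium $0$ and the process is driven by sources. Here it lies strictly between the equilibria, so our results do not contain those of \cite{JK}.

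Theorem \ref{t:uni} needs both memory and saturation. To see this, take case II with constant $u_0$ and $z$. For $\beta=1$ we have $\theta p=zt$, which is unbounded in $z$. For $\beta<1$ and the linear reaction we have $u=u_0E_\beta(zt^\beta)$, and $tu_t/u\sim z^{1/\beta}t$ as $z\to+\infty$.

Consider a set of data that stay away from $0$ and $1$ and have bounded $\|Ad\|$. On such a set, \eqref{stab} bounds $\|z^2-z^1\|$ by a multiple of $\|d^2-d^1\|+\|A(d^2-d^1)\|$. This is the expected loss of two derivatives. The coordinate $Z(d)$ makes the constant uniform on all of $\cD$.

For $T<T_1$ and $\beta>\beta_1$ we have proved existence and Corollary \ref{c:fin}, but not uniqueness. We also make no uniqueness claim for other measures $\mu$ or for the linear reaction. Concavity is essential in \eqref{bar}, so the Zeldovich reaction $w^2(1-w)$ is not covered.

\end{document}
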